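\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{sor}{Statement of Results}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tO}{\widetilde O}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hyperbolicity Violation on Parameter Sets of Almost Full Measure
in High-Dimensional Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and Sprott gave numerical evidence that, in random time-delay neural
networks of high dimension, hyperbolicity fails on a set of gains that is
nearly dense but has measure zero. For the same ensemble, we prove that it
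fails on a set of almost full measure. Fix the number of neurons $N\ge3$, an
integer $k\ge1$, and a compact interval of positive gains. As the dimension
$d$ grows, the gains at which the network has an analytic quasi-periodic
$k$-torus fill all but a vanishing fraction of the interval, with limiting
probability at least $1-(2N)^{-1/2}$. The probability tends to one if the
output bias is zero, or if the gains are of order $d^{-1/2}$. At each such gain
there is an ergodic measure with at least $k$ zero Lyapunov exponents, and the
network is neither hyperbolic nor structurally stable. The tori are not claimed
to be attractors.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic and structurally stable systems are known not to be dense. This does
not tell us how likely they are when a system with many degrees of freedom is
drawn at random. Albers and Sprott \cite{AS} studied that question numerically,
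using time-delay neural networks with Gaussian weights and a scalar gain $s$.
They concluded that, as the dimension grows, the gains at which hyperbolicity
is violated become nearly dense while keeping Lebesgue measure zero. They
conjectured that the intervals of structural stability shrink to zero length,
although together these intervals would have full measure.

We prove the near density and the shrinking of the intervals, outside an
explicit event of small probability. Both follow from a stronger fact: it is
the violation set that has almost full measure.

\begin{sor}[Informal]
In the Albers--Sprott ensemble, with a fixed number of neurons and sufficiently
high dimension, most networks have quasi-periodic invariant tori of any
prescribed dimension at most values of the gain. At all these gains,
hyperbolicity and structural stability fail.
\end{sor}

Hyperbolicity and structural stability involve the whole non-wandering set,
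and that is the sense in which we use them. The exponents plotted in \cite{AS}
belong to forward orbits of random initial conditions. We prove nothing about
those particular exponents, and our results do not conflict with those data.

\subsection{Outline}

Section \ref{sec:def} defines the networks and explains why a torus rules out
stability. Section \ref{sec:thm} states the results. Section \ref{sec:pre}
finds approximate tori and inverts the linearized equation around them.
Section \ref{sec:arg} turns them into exact tori and completes the proofs.
Section \ref{sec:fit} compares the outcome with the stability conjectures. The
passages headed ``Qualitative analysis'' are motivation, and no proof depends
on them.

\subsection{Background}

Smale \cite{Smale} showed that structural stability is not dense, Newhouse
\cite{Newhouse} found open sets of non-hyperbolic surface diffeomorphisms, and
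Ma\~n\'e \cite{Mane} proved that $C^1$ structurally stable diffeomorphisms are
hyperbolic. Arnold \cite{Arnold} and Herman \cite{Herman} showed that measure
and topology can disagree. In typical families of circle maps close to
rotations, the stable parameters are open and dense, while the quasi-periodic
ones carry most of the measure. We show that this phenomenon occurs inside
large random networks, with no tuning of the weights.

The earlier evidence for these networks is numerical. It includes the
quasi-periodic route to chaos \cite{ASD}, the study \cite{AS}, and its sequel
by Albers, Sprott and Crutchfield \cite{ASC}, which reports that the spacing of
exponent zero crossings decays like $d^{-1.92}$. We know of no earlier proof of
asymptotically dense hyperbolicity violation for this ensemble. Clark
\cite{Clark} and Wang and Dai \cite{WD} have recently calculated the Lyapunov
spectrum of fully connected random networks by mean-field methods. A limiting
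distribution of exponents does not decide whether a finite network has an
exponent equal to zero.

The closest analytical work is that of Kanter, Kessler, Priel and Eisenstein
\cite{KKPE,PK}. They related quasi-periodic output of delay networks to the
Fourier components of the weights, and found by perturbative calculation that
the attractor dimension in the stable regime is generically at most the number
of neurons. We borrow their Fourier viewpoint. Our tori exist far above the
first bifurcation, and their dimension is not limited by the number of neurons.
Two related facts are the coexistence of many periodic solutions at long delay
\cite{YP} and the close approach of the roots of random polynomials to the unit
circle \cite{MS}.

Our method also has clear sources. The Newton iteration, with small divisors
handled through translation invariance, follows Moser \cite{Moser} and its a
posteriori form \cite{LGJV}. Building an inverse from local inverses in Fourier
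space is the idea of Craig and Wayne \cite{CW} and Bourgain. It was applied to
random equations in \cite{BW} and to delay equations in \cite{HY}. The
fractional moment in Lemma \ref{lem:det} is in the spirit of \cite{AM}. What we
add is a way to find, with high probability, a small parameter and a
nondegenerate starting point in a network that supplies neither, with all
losses polynomial in the dimension.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{The space of mappings}

The networks of \cite{AS} are the recursions
\begin{equation}\label{eq:net}
x_t=\beta_0+\sum_{i=1}^N\beta_i
\tanh\Big(sw_{i0}+s\sum_{j=1}^dw_{ij}x_{t-j}\Big).
\end{equation}
We write $F_s:\R^d\to\R^d$ for the map
$(x_{t-1},\dots,x_{t-d})\mapsto(x_t,\dots,x_{t-d+1})$. The $w_{ij}$ are
independent standard Gaussians. In the \emph{Albers--Sprott ensemble},
$\beta_0,\dots,\beta_N$ are drawn independently and uniformly from $[0,1]$, and
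then multiplied by a common factor so that $\sum_{i\ge1}\beta_i^2=N$. Our main
theorem holds for each fixed $\beta$.

\subsection{Hyperbolicity, structural stability and tori}

A map is \emph{hyperbolic} if, along every full orbit in its non-wandering set,
the tangent spaces split invariantly into uniformly contracted and uniformly
expanded subspaces. It is $C^r$ \emph{structurally stable} if it is
topologically conjugate to every map in some Whitney $C^r$ neighborhood. Let
$\T=\R/2\pi\mathbb Z$.

\begin{definition}{\bf (Quasi-periodic torus)}
A quasi-periodic $k$-torus of $F$ is the image of a real-analytic embedding
$\Phi:\T^k\to\R^d$ with $F(\Phi(\varphi))=\Phi(\varphi+\omega)$, where
$n\cdot\omega\notin2\pi\mathbb Z$ for all nonzero $n\in\mathbb Z^k$.
\end{definition}

\begin{lemma}\label{lem:unstable}
If a smooth map $F$ has a quasi-periodic $k$-torus, $k\ge1$, then it has an
ergodic measure with at least $k$ zero Lyapunov exponents. It is not
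hyperbolic, and it is not $C^r$ structurally stable for any $1\le r\le\infty$.
\end{lemma}

\begin{pf}
The torus is non-wandering, and the image of Haar measure is ergodic. Since
$DF^t\,D\Phi(\varphi)=D\Phi(\varphi+t\omega)$, the iterates of a nonzero vector
tangent to the torus are bounded above and below. This gives the first two
claims.

Let $\Pi$ be a smooth map from a tubular neighborhood of the torus to $\T^k$
with $\Pi\circ\Phi=\mathrm{id}$. Let $\varrho$ be a cutoff supported there and
equal to one on the torus. If $f:\T^k\to\T^k$ is $C^\infty$ close to the
rotation by $\omega$, then
\begin{equation}\label{eq:surgery}
F+\varrho\,\big(\Phi\circ f\circ\Pi-\Phi(\Pi+\omega)\big)
\end{equation}
is close to $F$ and acts on the torus as $f$. Taking for $f$ a rational
rotation gives maps near $F$ with uncountably many periodic points.

By the multijet transversality theorem \cite[Theorem II.4.13]{GG}, there is
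also a dense set of smooth maps $\widetilde F$ such that, for every $q$, zero
is a regular value of $(\widetilde F(x_j)-x_{j+1})_{j\in\mathbb Z/q}$ on the
$q$-tuples of distinct points. These maps have countably many periodic points.
So $F$ is not conjugate to all its neighbors.
\end{pf}

The proof only counts periodic points. It therefore also excludes conjugacy on
the non-wandering set or on the space of full orbits, the weaker notions often
used for noninvertible maps.

\subsection{Definitions for the arguments}

Put $\kappa=1/(s\sqrt d)$ and define $Z:\T\to\mathbb C^N$ by
\[
Z_i(\theta)=d^{-1/2}\sum_{j=1}^dw_{ij}e^{-\ii j\theta},\qquad W=Z(0).
\]
Then $Z(-\theta)=\overline{Z(\theta)}$, and $W$ is a standard Gaussian vector.
On the grid $\Gamma=(2\pi/d)\mathbb Z\subset\T$, the values $Z(\theta)$ with
$0<\theta<\pi$ are independent standard complex Gaussian vectors, independent
of $W$. Bernstein's inequality gives $\sup|Z^{(j)}|\le d^j\sup|Z|$.

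For $n\in\mathbb Z^k$, let $|n|=\sum_p|n_p|$ and
$\chi_n(\varphi)=e^{\ii n\cdot\varphi}$. The standard basis is
$e_1,\dots,e_k$. For $U=\sum_nU_n\chi_n$ we use the Banach algebra norms
\[
\|U\|_\sigma=\sum_n|U_n|e^{\sigma|n|}.
\]
Finally, set
\[
\ell=\log d,\qquad a=d^{-1/(12Nk(k+1))},\qquad R=4824\,Nk(k+1),
\]
so that $a^{R/2}=d^{-201}$. The dimension $d$ is always large, and $C$ denotes
constants independent of $d$. We write $X\lesssim Y$, or $X=\tO(Y)$, when
$|X|\le\ell^CY$. In particular $\tO(a^\epsilon)\to0$ for every fixed
$\epsilon>0$.

\section{Theorems}\label{sec:thm}

Consider the event
\[
\Omega_0=\Big\{\Big|\sum_{i=1}^N\beta_i\operatorname{sign}W_i\Big|>\beta_0\Big\}.
\]
It does not involve $s$, and its probability does not depend on $d$. Its only
role is to provide a fixed point at which the neurons are not saturated.

\begin{theorem}{\bf (Abundance of quasi-periodic tori)}\label{thm:main}
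Fix $N\ge3$, $k\ge1$, $\beta_0\ge0$ and $\beta_1,\dots,\beta_N>0$. Let $s=s_d$
be a bounded sequence with $\liminf s\sqrt d>0$. If $\beta_0=0$, assume also
that $\liminf s>0$. Then, as $d\to\infty$,
\[
\PP\big(\Omega_0\text{ holds and }F_s\text{ has fewer than }d^{1/3}
\text{ quasi-periodic $k$-tori}\big)\to0 .
\]
If $s\sqrt d$ is bounded, the same is true with $\Omega_0$ omitted.
\end{theorem}

For a given network, let $\mathcal U_k$ be the set of gains at which it has a
quasi-periodic $k$-torus. Sets defined by the existence of tori are projections
of Borel sets, so they are measurable for the completed measures used here.

\begin{theorem}{\bf (Hyperbolicity violation of almost full measure)}
\label{thm:measure}
In the Albers--Sprott ensemble, fix $N\ge3$, $k\ge1$, $0<s_0<s_1$ and
$\epsilon>0$. Then
\begin{equation}\label{eq:measure}
\liminf_{d\to\infty}\PP\Big(\operatorname{Leb}
\big([s_0,s_1]\setminus\mathcal U_k\big)<\epsilon\Big)\ge1-\frac1{\sqrt{2N}} .
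\end{equation}
If $\beta_0$ is set to zero, the probability tends to one. With the original
$\beta_0$, it tends to one if $s_0$, $s_1$ and $\epsilon$ are all divided by
$\sqrt d$.
\end{theorem}

Lemma \ref{lem:unstable} gives the following consequence at once.

\begin{corollary}{\bf (Rarity of structural stability)}\label{cor}
On the event in (\ref{eq:measure}), the gains in $[s_0,s_1]$ at which $F_s$ is
hyperbolic, or structurally stable in any $C^r$ topology, have total measure
less than $\epsilon$. Every subinterval of length $\epsilon$ contains a set of
gains of positive measure at which some ergodic measure has $k$ zero exponents.
\end{corollary}

Conjecture 4 of \cite{AS} asks that each interval of structural stability
become short. The corollary says that the sum of their lengths becomes small.
For $N=32$, the value used in \cite{AS}, the bound in (\ref{eq:measure}) is
$7/8$.

\section{Arguments for preliminaries}\label{sec:pre}

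\subsection{The invariance equation}\label{sec:inv}

It is enough to prove Theorem \ref{thm:main} along subsequences on which
$s\to s_\infty$ and $\kappa\to\kappa_\infty$. Substitute $x_t=\kappa u_t$ in
(\ref{eq:net}). The constant solutions are the zeros of
\[
g(u)=\beta_0+\sum_i\beta_i\tanh h_i(u)-\kappa u,\qquad h_i(u)=sw_{i0}+W_iu .
\]
Let $g_\infty$ be this function with $s_\infty,\kappa_\infty$ in place of
$s,\kappa$. It has a zero if $\kappa_\infty>0$, which is the case when
$s\sqrt d$ is bounded. If $\kappa_\infty=0$, it has a zero on $\Omega_0$,
because its limits at $\pm\infty$ then have opposite signs.

Almost surely every zero of $g_\infty$ is simple and has all $h_i\ne0$. Indeed,
if $s_\infty>0$, then $\partial g_\infty/\partial w_{10}\neq0$, and simplicity
follows from Sard's theorem in its parametric form. The equation $h_i=0$ fixes
$u$, and the value of $g_\infty$ there is strictly increasing in the bias of any
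other neuron, so it is almost surely nonzero. If $s_\infty=0$, then $\beta_0>0$
and every zero has $u\ne0$. Hence $h_i=W_iu\ne0$ and
$\partial g_\infty/\partial W_1\ne0$, and Sard's theorem applies again.

The law of $((w_{i0})_i,W)$ does not depend on $d$. By dominated convergence,
we may fix a value of it for which $g_\infty$ has such a zero, and prove that
the conditional probability of $d^{1/3}$ tori tends to one. \emph{Until the end
of section \ref{sec:proofmain}, probabilities are conditional on this value,
and constants may depend on it.}

For large $d$, the function $g$ has a zero $u_*$ converging to the chosen one.
Define
\begin{gather*}
\psi_i(x)=\beta_i\big[\tanh(h_i(u_*)+x)-\tanh h_i(u_*)\big],\qquad
c_i=\psi_i'(0),\qquad \hat c=c/|c|^2,\\
Q(x,x')=\sum_i\psi_i''(0)x_ix_i',\qquad P(\theta)=c\cdot Z(\theta)-\kappa .
\end{gather*}
The $\psi_i$ are holomorphic and uniformly bounded on $|x|\le1$. The vector $c$
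and the number $P(0)=g'(u_*)$ have nonzero limits. The form $Q$ has a
nondegenerate limit.

The sequence $u_t=u_*+U(\varphi+t\omega)$ solves the recursion for every
$\varphi$ exactly when
\begin{equation}\label{eq:E}
E(U,\omega):=\sum_i\psi_i(H_i)-\kappa U=0,\qquad
H=\sum_nZ(n\cdot\omega)U_n\chi_n .
\end{equation}
The linear part of $E$ multiplies $U_n$ by $P(n\cdot\omega)$.

\subsection{Abundance of seeds}

\subsubsection{Qualitative analysis}

A torus of amplitude $a$ needs $k$ frequencies at which $P$ is of order $a^2$.
It also needs favorable nonlinear coefficients, which depend on $Z$ at the sums
and differences of these frequencies. The grid offers on the order of $d$
independent attempts. We can therefore prescribe all these values in advance,
to within a small power of $d$.

\subsubsection{Quantitative analysis}

A nondegenerate form on $\R^N$ cannot vanish on a subspace of dimension
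$N-1>N/2$. So we can choose a real vector $z$, converging as $d\to\infty$, with
$c\cdot z=\kappa$ and $\lim Q(z,z)\ne0$. For a constant $b>0$ and $p\ne q$, set
\[
z_0=W,\qquad z_{\pm e_p}=z,\qquad z_{\pm2e_p}=z-b\hat c,\qquad
z_{\pm e_p\pm e_q}=z+\hat c ,
\]
where the last two signs are independent. For $|m|\in\{0,2\}$, the number
$P_m=c\cdot z_m-\kappa$ is $P(0)$, $-b$ or $1$. Let $\tau$ be the Fourier
multiplier on these harmonics given by
\[
\tau_m=\frac16\sum_i\psi_i'''(0)z_i^3-\frac{Q(z,z)\,Q(z,z_m)}{2P_m}.
\]
It takes a real value $\tau_0$ at $m=0$, a real value $\tau'$ at $\pm2e_p$, and
a real value $\tau''$ at $\pm e_p\pm e_q$. For
$y=\sum_p(y_p^+\chi_{e_p}+y_p^-\chi_{-e_p})$, multiplying out gives
\begin{equation}\label{eq:cubic}
\big(y\,\tau(y^2)\big)_{\pm e_p}=y_p^\pm\sum_qG_{pq}\,y_q^+y_q^-,\qquad
G_{pp}=2\tau_0+\tau',\quad G_{pq}=2\tau_0+4\tau''\ \ (p\ne q).
\end{equation}
As $b\downarrow0$ we have $\tau'\to+\infty$, while $\tau_0$ and $\tau''$ do not
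change. Fix $b$ so that all eigenvalues of the real symmetric matrix $G$ are at
least $1$ for large $d$. Let $\gamma$ be its common row sum.

Call $\xi\in\Gamma^k$ \emph{admissible} if $n\cdot\xi\notin\pi\mathbb Z$ for
$0<|n|\le\ell^2$. All estimates below are uniform in admissible $\xi$.

\begin{definition}{\bf (Seed)}
An admissible $\xi$ is a seed if
\[
|Z(\xi_p)-z+a^2\gamma\hat c|\le a^3\quad(1\le p\le k),\qquad
|Z(m\cdot\xi)-z_m|\le a^3\quad(|m|=2).
\]
We denote this event by $\mathcal S_\xi$.
\end{definition}

\begin{lemma}\label{lem:seeds}
There are $\lceil d^{9/10}\rceil$ deterministic admissible tuples whose sets
$\{m\cdot\xi:|m|=1,2\}$ are pairwise disjoint. Their events $\mathcal S_\xi$
are independent, and each has probability at least $C^{-1}d^{-1/2}$.
\end{lemma}

\begin{pf}
For $n\ne0$, the equation $2n\cdot\xi=0$ has at most $2|n|d^{k-1}$ solutions in
$\Gamma^k$. So all but $\tO(d^{k-1})$ tuples are admissible. Each chosen tuple
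excludes $O(d^{k-1})$ others, and a greedy choice succeeds. A seed requires
$k(k+1)$ independent Gaussian vectors in $\mathbb C^N$ to lie in balls of radius
$a^3$ with bounded centers. This has probability at least
$C^{-1}a^{6Nk(k+1)}=C^{-1}d^{-1/2}$. Different tuples use different grid
values.
\end{pf}

We next show that conditioning on finitely many values leaves the others
random. Values at $\pm\vartheta$ count as one vector in $\R^2$, and a value at
$0$ or $\pi$ counts as one real number. The lemma is stated for the
unconditioned Gaussian weights. In each application, $Z(0)=W$ is among the
quantities that are given.

\begin{lemma}\label{lem:gauss}
Let $\Theta_1,\Theta_2\subset\T$ be disjoint and each invariant under
$\theta\mapsto-\theta$. Suppose their union has at most $n_0$ points, with
$n_0$ fixed, at mutual distances at least $\rho/d$, where $0<\rho\le1$.
\begin{itemize}
\item[i.] Given the derivatives of $Z_i$ of orders $0,\dots,R$ on $\Theta_2$,
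the values of $Z_i$ on $\Theta_1$ have covariance at least $C^{-1}\rho^C$.
\item[ii.] Given the values of $Z_i$ on $\Theta_1$, the same bound holds for
$Z_i'(\vartheta)/d$, for each $\vartheta\in\Theta_1\setminus\{0,\pi\}$.
\end{itemize}
\end{lemma}

\begin{pf}
It suffices to produce any unit change in the stated quantities, leaving the
given ones fixed, by a change of $(w_{ij})_j$ of Euclidean norm at most
$C\rho^{-C}$.

Fix $\vartheta\in\Theta_1$. For each other point $\vartheta'$ of the union,
choose an integer $1\le j'\le d/(2n_0(R+1))$ with
$|e^{-\ii j'\vartheta}-e^{-\ii j'\vartheta'}|\ge\rho/C$. If the two points are
at distance at least $1$, take $j'=1$. Otherwise take the largest allowed $j'$
whose product with the distance is at most $1$. With $d'=\lfloor d/4\rfloor$,
put
\[
J(\theta)=\frac1{d'}\sum_{j=1}^{d'}e^{-\ii j(\theta-\vartheta)}
\prod_{\vartheta'}\left(\frac{e^{-\ii j'\theta}-e^{-\ii j'\vartheta'}}
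{e^{-\ii j'\vartheta}-e^{-\ii j'\vartheta'}}\right)^{R+1}.
\]
This polynomial in $e^{-\ii\theta}$ has degree at most $3d/4$ and no constant
term. It equals $1$ at $\vartheta$ and vanishes to order $R+1$ at each
$\vartheta'$. By Young's inequality, its coefficients have Euclidean norm at
most $C\rho^{-C}d^{-1/2}$. For $x\in\mathbb C$, the polynomial
$xJ(\theta)+\overline{xJ(-\theta)}$ has real coefficients, and sums of these
prove (i). For (ii), first multiply $J$ by $e^{-\ii d'(\theta-\vartheta)}-1$.
\end{pf}

Set
\[
\lambda_p=P'(\xi_p)/d,\qquad
\Theta_\xi=\{\vartheta\in\T:2\vartheta=n\cdot\xi\text{ for some }|n|\le4R\}.
\]
The set $\Theta_\xi$ has bounded cardinality and lies in $(\pi/d)\mathbb Z$. It
contains $n\cdot\xi$ for $|n|\le2R$.

\begin{lemma}\label{lem:reg}
Given $\mathcal S_\xi$, the following hold with probability $1-o(1)$:
\begin{itemize}
\item[(R1)] $\sup|Z|\le\ell$;
\item[(R2)] $|\im\lambda_p|\ge1/\ell$ for every $p$;
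\item[(R3)] $|P|\ge1/\ell$ on
$\Theta_\xi\setminus\{\pm\xi_1,\dots,\pm\xi_k\}$.
\end{itemize}
\end{lemma}

\begin{pf}
By Bernstein's inequality, $\sup|Z|$ is at most twice the maximum over $7d$
equally spaced points. So (R1) fails with probability at most
$Cde^{-\ell^2/C}=o(\PP(\mathcal S_\xi))$. The seed event depends only on the
values $Z(m\cdot\xi)$ with $|m|\le2$. Given these, Lemma \ref{lem:gauss} with
$\rho=1$ shows that $\im\lambda_p$ has a bounded density. The same holds for
$\operatorname{Re}P(\vartheta)$ at every other point $\vartheta\in\Theta_\xi$.
At $m\cdot\xi$ with $|m|\in\{0,2\}$, we have $P=P_m+O(a^3)$.
\end{pf}

\subsubsection{Relevance}

Seeds are plentiful. It remains to show that a seed produces a torus with
conditional probability $1-o(1)$. We now fix a seed satisfying (R1)--(R3).

\subsection{Approximate tori}

\subsubsection{Qualitative analysis}

We solve (\ref{eq:E}) up to harmonic $R$, using only finitely many Taylor
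coefficients of $Z$. The rest of the randomness is kept for the linearized
equation.

\subsubsection{Quantitative analysis}

Let $\mathcal J$ be the $\sigma$-algebra generated by $Z^{(j)}(n\cdot\xi)$ for
$0\le j\le R$ and $|n|\le R$. For $\omega$ near $\xi$, let $\widetilde Z_n$ be
the Taylor polynomial of $Z$ of degree $R$ at $n\cdot\xi$, evaluated at
$n\cdot\omega$. For $U$ with harmonics $|n|\le R$, define $\widetilde H$ and
$\widetilde E$ by using $\widetilde Z_n$ in (\ref{eq:E}). Put
$e^{\sigma_*}=a^{-1/2}$ and $y^0=\sum_p(\chi_{e_p}+\chi_{-e_p})$.

\begin{lemma}\label{lem:approx}
There are a real trigonometric polynomial $U^0$ with harmonics $|n|\le R$, and
a frequency $\omega^0=\xi+\tO(a^3/d)$, such that
\[
\|E(U^0,\omega^0)\|_1\lesssim d^{-201},\qquad
\|U^0\|_{\sigma_*}\lesssim a^{1/2}.
\]
In the norm $\|\cdot\|_1$,
\begin{equation}\label{eq:U0}
U^0=ay-\frac{a^2Q(z,z)}2\sum_{|m|\in\{0,2\}}\frac{(y^2)_m}{P_m}\chi_m+\tO(a^3),
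\end{equation}
where $y=\sum_pr_p(\chi_{e_p}+\chi_{-e_p})$ and $r_p=1+\tO(a)$. The pair
$(U^0,\omega^0)$ is $\mathcal J$-measurable, and is defined on an event of
$\mathcal J$ that contains the event where $\mathcal S_\xi$ and (R1)--(R3)
hold.
\end{lemma}

\begin{pf}
Let $I_p=r_p^2\in[1/2,2]$ and $\omega=\xi+a^2\nu/d$ with $|\nu|\le1$. Write
$U=ay+V$, where $V$ has harmonics $|n|\le R$, $|n|\ne1$. For these $n$, the
equations $\widetilde E_n=0$ read
\[
V_n=-\frac1{c\cdot\widetilde Z_n-\kappa}
\Big(\sum_i\big[\psi_i(\widetilde H_i)-c_i\widetilde H_i\big]\Big)_n .
\]
The denominators have modulus at least $1/(2\ell)$ by (R3). On the ball
$\|V\|_{\sigma_*}\le a^{1/2}$, the right side has norm $\tO(a)$ and Lipschitz
constant $\tO(a^{1/2})$. So it has a unique fixed point there, which is real
and continuous in $(I,\nu)$.

The same equation gives $\|V\|_1\lesssim(a+\|V\|_1)^2$, and hence
$\|V\|_1\lesssim a^2$. Since $\widetilde Z_m=z_m+\tO(a^2)$ for $|m|\le2$, one
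more substitution gives (\ref{eq:U0}).

At the first harmonics,
$c\cdot\widetilde Z_{e_p}-\kappa=a^2(\lambda_p\nu_p-\gamma)+\tO(a^3)$. The
nonlinear terms there are $a^3(y\,\tau(y^2))_{e_p}+\tO(a^4)$. By
(\ref{eq:cubic}),
\[
\frac{\widetilde E_{e_p}}{a^3r_p}
=\lambda_p\nu_p+\sum_qG_{pq}(I_q-1)+\tO(a).
\]
The linear part is a map $\R^{2k}\to\mathbb C^k$ with inverse of norm $\tO(1)$:
the imaginary parts determine $\nu$ by (R2), and the real parts then determine
$I$. Brouwer's theorem gives a zero with $I_p-1,\nu_p=\tO(a)$. We take the
lexicographically first zero, which is a measurable choice. The equations at
$-e_p$ follow by conjugation. So far we have used only $\mathcal S_\xi$, (R2),
the bounds (R3) at the points $n\cdot\xi$, and the bounds
$|Z^{(j)}(n\cdot\xi)|\le d^j\ell$, for $j,|n|\le R$. All of these are events of
$\mathcal J$.

Now $\widetilde E$ has only harmonics $|n|>R$, and
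$\|\widetilde E\|_{\sigma_*}\le1$. Hence $\|\widetilde E\|_1\le Ca^{R/2}$. By
(R1) and Taylor's theorem, $\|E-\widetilde E\|_1\lesssim a^{2R}$.
\end{pf}

\subsubsection{Relevance}

The error is a very high power of $1/d$. Newton's method will converge if the
linearized equation can be solved with the loss of a much lower power.

\subsection{The linearized equation}

\subsubsection{Qualitative analysis}

The harmonics $n\cdot\omega$ of a torus are dense in $\T$, so they pass every
near-zero of $P$. We invert the linearization one harmonic at a time. Where $P$
is not small, we divide by it. At accidental near-zeros we invert a finite
random matrix, and the power of $d$ that is lost does not depend on $R$. Near
$\pm\xi_p$ the degeneracy comes from the phases of the torus, and we remove it
by letting the frequency vary.

\subsubsection{Quantitative analysis}

Let $\widetilde A_i=\psi_i'(\widetilde H_i)$, evaluated at $(U^0,\omega^0)$.
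These functions are $\mathcal J$-measurable, and
$\|\widetilde A_i-c_i\|_{\sigma_*}\lesssim a^{1/2}$. Define a matrix of fixed
size by
\[
M(\theta)_{lm}=\sum_i(\widetilde A_i)_{l-m}\,Z_i(\theta+m\cdot\omega^0)
-\kappa\,\mathbf 1_{l=m},\qquad |l|,|m|\le R .
\]
From now on $\rho=\ell^{-3}$.

\begin{lemma}\label{lem:det}
Given $\mathcal S_\xi$, with probability $1-o(1)$ we have (R1)--(R3) and
\begin{itemize}
\item[(R4)] $|\det M(\theta)|\ge d^{-3}$ whenever
$\operatorname{dist}(\theta,\Theta_\xi)\ge\rho/d$.
\end{itemize}
\end{lemma}

\begin{pf}
Condition on $\mathcal J$, and fix $\theta$ with
$\operatorname{dist}(\theta,\Theta_\xi)\ge\rho/(2d)$. By admissibility and the
definition of $\Theta_\xi$, the points $\pm(\theta+m\cdot\omega^0)$ and
$n\cdot\xi$, for $|m|,|n|\le R$, are at mutual distances at least $\rho/(4d)$.

Let $\zeta_m=c\cdot Z(\theta+m\cdot\omega^0)$. The part of $Z$ orthogonal to
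$c$ is independent of $c\cdot Z$, and we condition on it as well. By Lemma
\ref{lem:gauss}, the vector $(\zeta_m)$ then has density $\tO(1)$.

Column $m$ of $M$ is affine in $\zeta_m$ and does not involve the other
variables. So $\det M$ has degree at most one in each variable. The coefficient
of $\prod_m\zeta_m$ is
$\det\big(\sum_i\hat c_i(\widetilde A_i)_{l-m}\big)=1+o(1)$. For complex
$x\ne0$ and $x'$,
\[
\int_{|\zeta|\le K}|x\zeta+x'|^{-3/2}\,d^2\zeta\le4\pi K^{1/2}|x|^{-3/2}.
\]
Applying this to one variable at a time, the integral of $|\det M|^{-3/2}$ over
$\{|\zeta_m|\le|c|\ell\text{ for all }m\}$ is $\tO(1)$. Markov's inequality
gives
\[
\PP\big(|\det M(\theta)|\le2d^{-3}\text{ and (R1)}\mid\mathcal J\big)
\lesssim d^{-9/2}.
\]
Sum this over the eligible points of a net of spacing $d^{-17/4}$. The total is
$\tO(d^{-1/4})$. Under (R1) we have $|\partial_\theta\det M|\lesssim d$, so the
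determinant changes by less than $d^{-3}$ between neighboring net points.
\end{pf}

Call a seed \emph{regular} if (R1)--(R4) hold. To control small divisors we
embed the network in a family. For $\mu\in\R^k$, let
\[
Z^\mu(\theta)=Z(\theta)+\hat c\sum_p\mu_p\,\frac\ii d\sum_{j=1}^d
\big(e^{-\ii j(\theta-\xi_p)}-e^{-\ii j(\theta+\xi_p)}\big).
\]
This is a real shift of the weights, of Euclidean norm $O(|\mu|)$. It adds
$\pm\ii\mu_p\hat c$ to $Z(\pm\xi_p)$ and fixes all other grid values, including
$W$. Write $E(U,\omega,\mu)$ for (\ref{eq:E}) with $Z^\mu$ in place of $Z$.

At a point $(U,\omega,\mu)$, put $A_i=\psi_i'(H_i)$, and let
$\theta_n\in(-\pi,\pi]$ represent $n\cdot\omega$. For a function $v$ and a
vector $\alpha\in\mathbb C^k$, define
\[
L(\theta)v=\sum_iA_i\sum_mZ_i^\mu(\theta+m\cdot\omega)v_m\chi_m-\kappa v,
\qquad
B(\theta)\alpha=\frac{L(\theta)-L(0)}{\ii\theta}(\alpha\cdot\nabla U),
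\]
with $B(0)$ defined by continuity. Then $L:=L(0)=\partial_UE$ and
$B(0)=\partial_\omega E$. Also
\begin{equation}\label{eq:ident}
L(\chi_nv)=\chi_nL(\theta_n)v,\qquad
L(\alpha\cdot\nabla U)=\alpha\cdot\nabla E .
\end{equation}
The second identity is the derivative of (\ref{eq:E}) in $\varphi$. For a
vector-valued function $\alpha$ whose harmonics satisfy $|\theta_n|\le1/d$, set
$B\alpha=\sum_n\chi_nB(\theta_n)\alpha_n$. Both $L$ and $B$ commute with
complex conjugation. In the range of the next lemma, (R1) gives
$\|B\alpha\|_\sigma\le d^2\|\alpha\|_\sigma$.

\begin{lemma}\label{lem:inverse}
Let the seed be regular, let $1/2\le\sigma\le1$, and let $(U,\omega,\mu)$ be
real with
\begin{equation}\label{eq:nbhd}
\|U-U^0\|_\sigma+\|\nabla(U-U^0)\|_\sigma+|\omega-\omega^0|+|\mu|\le d^{-10}.
\end{equation}
There is a linear map $T:f\mapsto(v,\alpha)$ on real functions such that
\[
Lv+B\alpha=f,\qquad\|v\|_\sigma+\|\alpha\|_\sigma\le d^4\|f\|_\sigma .
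\]
Let $D\mu'$ be the mean $\alpha_0$ obtained from $f=\partial_\mu E\cdot\mu'$.
Then the $k\times k$ matrix $D$ is invertible and $\|D^{-1}\|\le d^2$.
\end{lemma}

\begin{pf}
For every $n$ we construct $T_0\chi_n=(v,\alpha)$ with
\begin{equation}\label{eq:column}
\|v\|_\sigma+\|\alpha\|_\sigma\lesssim d^3e^{\sigma|n|},\qquad
\|Lv+B\alpha-\chi_n\|_\sigma\lesssim a^{1/3}e^{\sigma|n|}.
\end{equation}
Write $\theta=\theta_n$, and use the first case below that applies. Remainders
are measured in $\|\cdot\|_\sigma$. Note that $A_i=c_i+\tO(a)$ and
$A_i=\widetilde A_i+\tO(d^{-9})$.

\emph{Case 1: $|P(\theta)|\ge a^{2/3}$.} Take $v=\chi_n/P(\theta)$ and
$\alpha=0$. Then (\ref{eq:column}) follows from $A_i-c_i=\tO(a)$.

\emph{Case 2: $\operatorname{dist}(\theta,\Theta_\xi)\ge\rho/d$.} Conjugating
$M(\theta)$ by $\operatorname{diag}(e^{\sigma_*|m|})$ preserves its determinant
and leaves its entries $\tO(1)$. Let $X$ be the trigonometric polynomial whose
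coefficients form column $0$ of $M(\theta)^{-1}$. Cramer's rule and (R4) give
$\|X\|_{\sigma_*}\lesssim d^3$.

Compute $L(\theta)X-1$ with $(\widetilde A,Z,\omega^0)$ in place of
$(A,Z^\mu,\omega)$. The result has only harmonics $|m|>R$, and its
$\sigma_*$-norm is $\tO(d^3)$. Its $\sigma$-norm is therefore
$\tO(d^3a^{R/2})$. Restoring $(A,Z^\mu,\omega)$ adds $\tO(d^{-6})$. Take
$v=\chi_nX$ and $\alpha=0$.

\emph{Case 3: all other $n$.} Now $\theta$ is within $\rho/d$ of a point of
$\Theta_\xi$. Over that distance $P$ changes by $O(\ell^{-2})$, so (R3) forces
the point to be some $\pm\xi_p$. Write $\theta=\pm\xi_p+t'/d$. By (R1) and
(R2), $|P(\theta)|\ge|t'|/(2\ell)-Ca^2$, so $|t'|\lesssim a^{2/3}$. Thus
\[
n=n'\pm e_p,\qquad\theta':=\theta_{n'}=t/d,\qquad|t|\le a^{1/2}.
\]
Put $\varepsilon=a^2+|t|$. For $x\in\mathbb C^k$, let
$X=\sum_qx_q(\chi_{e_q}+\chi_{-e_q})$ and $\Xi=X\tau(y^2)+2y\,\tau(yX)$, and
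set
\[
v'=X-aQ(z,z)\sum_{|m|\in\{0,2\}}\frac{(yX)_m}{P_m}\chi_m
-a^2\sum_{|m|=3}\frac{\Xi_m}{P(\theta'+m\cdot\omega)}\chi_m .
\]
The last denominators have modulus at least $1/(2\ell)$ by (R3).

To compute $L(\theta')v'$, use
$Z^\mu(\theta'+m\cdot\omega)=z_m+\tO(\varepsilon)$ for $|m|\le2$, together with
the following consequence of (\ref{eq:U0}):
\[
A_i=c_i+a\psi_i''(0)z_iy+\frac{a^2}2\Big[\psi_i'''(0)z_i^2y^2
-\psi_i''(0)Q(z,z)\sum_{|m|\in\{0,2\}}\frac{(z_m)_i(y^2)_m}{P_m}\chi_m\Big]
+\tO(a^3).
\]
The terms of order $a$ cancel, up to $\tO(a\varepsilon|x|)$. The terms of order
$a^2$ that come from $A-c$ add up to $a^2\Xi$, and the last sum in $v'$ cancels
their third harmonics. The function $\Xi$ is the derivative of
$y\mapsto y\,\tau(y^2)$ in the direction $X$. Hence (\ref{eq:cubic}) gives
$\Xi_{\pm e_q}=\gamma x_q+2(Gx)_q+\tO(a|x|)$. Finally, up to
$\tO(a^{1/2}\varepsilon)$,
\[
P(\theta'+\omega_q)=-a^2\gamma+\lambda_qt,\qquad
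P(\theta'-\omega_q)=-a^2\gamma-\bar\lambda_qt .
\]
The definition of $B$ gives, for $\alpha'\in\mathbb C^k$,
\[
B(\theta')\frac{\alpha'}{ad}
=\sum_q\alpha_q'\big(\lambda_q\chi_{e_q}+\bar\lambda_q\chi_{-e_q}\big)
+\tO(a^{1/2}|\alpha'|).
\]
Altogether,
\[
L(\theta')v'+B(\theta')\frac{\alpha'}{ad}
=\sum_q\big(f_q^+\chi_{e_q}+f_q^-\chi_{-e_q}\big)
+\tO\big(a^{1/2}(\varepsilon|x|+|\alpha'|)\big),
\]
where
\begin{equation}\label{eq:core}
f_q^+=\lambda_q(\alpha_q'+tx_q)+2a^2(Gx)_q,\qquad
f_q^-=\bar\lambda_q(\alpha_q'-tx_q)+2a^2(Gx)_q .
\end{equation}

Eliminating $\alpha'$ from (\ref{eq:core}) gives
\[
(a^2G+\ii t\Delta)x=\tO(|f^+|+|f^-|),\qquad
\Delta=\operatorname{diag}\frac{|\lambda_q|^2}{2\im\lambda_q}.
\]
The matrix $\Delta$ is real and $\|\Delta^{-1}\|\le2\ell$. Take the real part
of the inner product with $x$. Since $G$ is symmetric with eigenvalues at least
$1$, this gives $a^2|x|\lesssim|f^+|+|f^-|$. The equation then gives the same
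bound for $|t||x|$, and (\ref{eq:core}) gives it for $|\alpha'|$. So the square
system (\ref{eq:core}) is invertible, with
$\varepsilon|x|+|\alpha'|\lesssim|f^+|+|f^-|$.

Solve it with $f_p^\pm=1$, for the sign in $n=n'\pm e_p$, and all other entries
zero. Then $v=\chi_{n'}v'$ and $\alpha=\chi_{n'}\alpha'/(ad)$ satisfy
(\ref{eq:column}).

\emph{The inverse.} The norms are weighted $\ell^1$ norms. So (\ref{eq:column})
says that $\|T_0\|\lesssim d^3$ and $(L,B)T_0=1-\mathcal R$ with
$\|\mathcal R\|\lesssim a^{1/3}$. Let $T$ be the real part of
$T_0(1-\mathcal R)^{-1}$.

\emph{The matrix $D$.} Only the columns $n=\pm e_p$ of $T_0$ contribute to
$\alpha_0$. They fall under Case 3 with $t=0$, and each contributes
$\tO(1/(ad))$. We have
\[
\partial_\mu E\cdot\mu'
=\ii a\sum_p\mu_p'(\chi_{e_p}-\chi_{-e_p})+\tO(a^2|\mu'|),
\]
and applying $(1-\mathcal R)^{-1}$ changes this by $\tO(a^{4/3}|\mu'|)$. At
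$t=0$, subtracting the equations (\ref{eq:core}) gives
$2\ii\,\alpha_p'\im\lambda_p=f_p^+-f_p^-$. Therefore
\[
D=d^{-1}\big[\operatorname{diag}(1/\im\lambda_p)+\tO(a^{1/3})\big].
\]
Since $|\lambda_p|\le C\ell$, we conclude that $\|D^{-1}\|\lesssim d$.
\end{pf}

\subsubsection{Relevance}

Lemma \ref{lem:inverse} requires no arithmetic condition on $\omega$. The only
small divisors left are the numbers $\theta_n$, and the matrix $D$ shows that
$\mu$ moves them.

\section{Arguments for the theorems}\label{sec:arg}

\subsection{Exact tori}

\subsubsection{Qualitative analysis}

We run Newton's method on a nested family of cubes in the parameter $\mu$. On
each cube the corrected frequency is affine in $\mu$, so the resonant
parameters lie in thin slabs. We discard these slabs several steps before the
corresponding harmonics are needed.

\subsubsection{Quantitative analysis}

Let $\mathcal T_\xi$ be the event that (\ref{eq:E}) has a real solution with
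\begin{equation}\label{eq:torus}
\|U-ay^0\|_{1/2}\le a^{3/2},\qquad|\omega-\xi|\le a/d,\qquad
n\cdot\omega\notin2\pi\mathbb Z\quad(n\ne0).
\end{equation}
Define
\[
m_0=\lceil200\log_2d\rceil,\quad m_{j+1}=\lfloor3m_j/2\rfloor,\quad
\delta_j=2^{-m_j},\quad\sigma_j=\tfrac12+2^{-j-1},\quad K_j=2^{j+2}m_j .
\]
Then $\delta_j^{3/2}\le\delta_{j+1}\le2\delta_j^{3/2}$ and
$d\le\delta_j^{-1/200}$. For each fixed $\epsilon>0$ and large $d$, we also
have $4^j+K_{j+7}\le\delta_j^{-\epsilon}$ for all $j$.

\begin{lemma}\label{lem:kam}
Suppose that $\xi$ is a regular seed for $Z$. Then $Z^\mu\in\mathcal T_\xi$ for
all $\mu$ in the cube $\mathcal Q_0=[-\delta_0/2,\delta_0/2)^k$, outside a set
of relative measure at most $1/d$.
\end{lemma}

\begin{pf}
At stage $j$ we keep a collection of disjoint cubes of side $\delta_j$ in
$\mathcal Q_0$. Each cube $\mathcal Q$, with center $\mu_{\mathcal Q}$, carries
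a real pair $(U,\omega)$. The point $(U,\omega,\mu_{\mathcal Q})$ satisfies
(\ref{eq:nbhd}) with $\sigma=\sigma_j$, and
\begin{equation}\label{eq:induct}
\|E(U,\omega,\mu_{\mathcal Q})\|_{\sigma_j}\le\delta_j,\qquad
|\theta_n|\ge\delta_j^{1/10}\quad(0<|n|\le K_j).
\end{equation}
We start with $\mathcal Q_0$ and $(U^0,\omega^0)$. Lemma \ref{lem:approx} gives
the first inequality. The second is checked below for all stages.

\emph{The Newton step.} Evaluate $E$, its derivatives and $T$ at
$(U,\omega,\mu_{\mathcal Q})$. For $\mu\in\mathcal Q$, let
\[
(v,\alpha)=T\big(-E-\partial_\mu E\cdot(\mu-\mu_{\mathcal Q})\big),\qquad
\eta=\sum_{0<|n|\le K_j}\frac{\alpha_n}{\ii\theta_n}\chi_n ,
\]
and define the real pair
\[
U^+=U+v+\eta\cdot\nabla U,\qquad\omega^+=\omega+\alpha_0 .
\]
Then $\|v\|_{\sigma_j}+\|\alpha\|_{\sigma_j}\le2d^4\delta_j$ and
$\|U^+-U\|_{\sigma_j}\le Cd^4\delta_j^{9/10}$. Let $\alpha^>$ be the part of
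$\alpha$ with $|n|>K_j$. By (\ref{eq:ident}),
\[
E+L(U^+-U)+\partial_\omega E\cdot\alpha_0
+\partial_\mu E\cdot(\mu-\mu_{\mathcal Q})=\eta\cdot\nabla E-B\alpha^> .
\]
We estimate in the norm $\sigma_{j+1}$. The first term on the right is at most
$C2^jd^4\delta_j^{19/10}$. The second is at most $2d^6\delta_j^2$, because
$e^{-K_j(\sigma_j-\sigma_{j+1})}\le\delta_j$.

For the Taylor remainder, differentiate (\ref{eq:E}) twice along the segment
from $(U,\omega,\mu_{\mathcal Q})$ to $(U^+,\omega^+,\mu)$. On this segment $H$
stays small. Each derivative in $\omega$ costs a factor $d|n|$ in the $n$th
harmonic, by Bernstein's inequality, and so a factor $Cd\,2^j$ in norm. The
remainder is thus at most $Cd^2\ell^24^j(d^4\delta_j^{9/10})^2$. Hence
\[
\|E(U^+,\omega^+,\mu)\|_{\sigma_{j+1}}
\le4^jd^{11}\delta_j^{9/5}\le\delta_{j+1}.
\]
The increments of $U$ and $\nabla U$ in the norm $\sigma_{j+1}$, and the
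increment of $\omega$, are each at most $\delta_j^{1/2}$. Their sum over all
stages is far below $d^{-10}$, so (\ref{eq:nbhd}) persists.

\emph{The exclusion.} Divide $\mathcal Q$ into cubes of side $\delta_{j+1}$.
Give each the pair $(U^+,\omega^+)$ evaluated at its center. Discard the cube
if
\[
\operatorname{dist}(n\cdot\omega^+,2\pi\mathbb Z)<2\delta_j^{5/4}
\quad\text{for some }0<|n|\le K_{j+7}.
\]
All later changes of the frequency total at most $3d^4\delta_{j+1}$. So every
descendant of a retained cube satisfies
\begin{equation}\label{eq:dioph}
|\theta_n|\ge\delta_j^{5/4}\qquad(0<|n|\le K_{j+7}).
\end{equation}
Since $m_{j+7}\ge13m_j$, this gives the second inequality of (\ref{eq:induct})
at stage $j+7$. At stages $j\le6$ we have $K_j\le\ell^2$ and
$\omega=\xi+\tO(a^3/d)$. Admissibility then gives
$|\theta_n|\ge1/d\ge\delta_j^{1/10}$. This completes the induction.

\emph{The measure.} On $\mathcal Q$, the function $n\cdot\omega^+$ is affine in
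$\mu$. Its gradient $-D^{\mathsf T}n$ has length at least $d^{-2}$, and its
oscillation is less than $1$. The cubes discarded because of one $n$ therefore
lie in a slab of width $Cd^2\delta_j^{5/4}$. The fraction of $\mathcal Q$ that
is lost is at most
\[
CK_{j+7}^k\,d^2\delta_j^{1/4}\le\delta_j^{1/5}.
\]
These fractions sum to less than $1/d$.

If $\mu$ is never discarded, the pairs carried by its cubes converge, with $U$
converging in $\|\cdot\|_{1/2}$. The limit solves $E(U,\omega,\mu)=0$. It
satisfies (\ref{eq:torus}) by Lemma \ref{lem:approx}, (\ref{eq:nbhd}) and
(\ref{eq:dioph}).
\end{pf}

\subsubsection{Relevance}

Lemma \ref{lem:kam} concerns slightly shifted weights. The shift is much
smaller than the probability of a seed, which will let us return to the
original network.

\subsection{Hyperbolicity violation: proof of Theorem \ref{thm:main}}
\label{sec:proofmain}

Let $\mu$ be uniform on $\mathcal Q_0$ and independent of $Z$. Shifting a
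standard Gaussian vector by $O(\delta_0)$ changes its law by $O(\delta_0)$ in
total variation. Also, the probability that $Z\in\mathcal S_\xi$ but
$Z^\mu\notin\mathcal S_\xi$ is $O(\delta_0)$, since some $Z(\xi_p)$ must then
lie in a shell of that thickness. Lemmas \ref{lem:seeds}, \ref{lem:det} and
\ref{lem:kam} give
\begin{align*}
\PP(\mathcal S_\xi\cap\mathcal T_\xi)
&\ge\PP(Z^\mu\in\mathcal S_\xi\cap\mathcal T_\xi)-C\delta_0\\
&\ge(1-1/d)\,\PP(\xi\text{ is a regular seed})-C\delta_0
=(1-o(1))\,\PP(\mathcal S_\xi).
\end{align*}
Among the tuples of Lemma \ref{lem:seeds}, the number of seeds is a sum of
independent indicators with mean at least $C^{-1}d^{2/5}$. The expected number
of seeds for which $\mathcal T_\xi$ fails is a vanishing fraction of this mean.
By the inequalities of Chebyshev and Markov, with probability tending to one
$\mathcal T_\xi$ holds for at least $d^{1/3}$ of the tuples.

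It remains to check that these solutions give distinct embedded tori. For a
solution satisfying (\ref{eq:torus}), put
\[
\Phi(\varphi)_j=\kappa\big(u_*+U(\varphi-j\omega)\big),\qquad j=1,\dots,d .
\]
This map is real-analytic, and $F_s(\Phi(\varphi))=\Phi(\varphi+\omega)$.
Consider the linear functionals
\[
\Lambda_p(x)=\frac1{\kappa ad}\sum_{j=1}^de^{\ii j\xi_p}x_j .
\]
Orthogonality on the grid and (\ref{eq:torus}) give
$\Lambda_p(\Phi(\varphi))=e^{\ii\varphi_p}+O(a^{1/2})$ in $C^1$. So
$\Lambda\circ\Phi$ is $C^1$ close to the standard embedding of $\T^k$ in
$\mathbb C^k$, and $\Phi$ is an embedding. On the torus of any other chosen
tuple, the same functionals are $O(a^{1/2})$. The tori are therefore disjoint.
By the reduction in section \ref{sec:inv}, Theorem \ref{thm:main} follows.
\hfill$\square$

\subsection{Hyperbolicity violation versus the gain: proof of Theorem
\ref{thm:measure}}

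For almost every $\beta$ and each fixed $s>0$, Theorem \ref{thm:main} gives
$\PP(\Omega_0,\ s\notin\mathcal U_k\mid\beta)\to0$. By Fubini's theorem and
dominated convergence,
\[
\mathbb E\big[\mathbf 1_{\Omega_0}
\operatorname{Leb}([s_0,s_1]\setminus\mathcal U_k)\big]\to0 .
\]
So the left side of (\ref{eq:measure}) is at least $\PP(\Omega_0)$.

The event $\Omega_0$ is unchanged by the common rescaling of $\beta$. Before
rescaling, the variables $\beta_i\operatorname{sign}W_i$ are independent and
uniform on $[-1,1]$. Ball's theorem \cite{Ball} states that every hyperplane
section of a unit cube has volume at most $\sqrt2$. The sum of these variables
therefore has density at most $(2N)^{-1/2}$, and
\[
\PP(\Omega_0^c)\le2\,\mathbb E[\beta_0]\,(2N)^{-1/2}=(2N)^{-1/2}.
\]
If $\beta_0=0$, then $\Omega_0$ holds almost surely. For the rescaled interval,
apply the same argument to the gains $s/\sqrt d$, for which Theorem
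\ref{thm:main} does not need $\Omega_0$. \hfill$\square$

\section{Fitting the results together}\label{sec:fit}

\subsection{Summary of arguments}

High dimension enters by supplying many independent Fourier components of the
weights. Some of them nearly solve the equation for a small torus. The
remaining randomness makes the linearized equation solvable with a polynomial
loss. Newton's method then gives an exact torus unless the frequency is too
close to a resonance, which is unlikely. The argument works at each gain
separately, and this is why the resulting set of gains has almost full measure.

\subsection{Relation to other results in dynamical systems}

\subsubsection{Structural stability and the range of gains}

Corollary \ref{cor} is consistent with the stability theorems, which say
nothing about the measure of the stable parameters in a family. Those
parameters may still be dense, as they can be for circle maps.

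The lower end of the range in Theorem \ref{thm:main} is sharp up to a factor
$\sqrt{\log d}$. With probability tending to one,
$\sup|Z|\le C\sqrt{\log d}$, by the net argument used for (R1). For $s$ below a
small multiple of $(d\log d)^{-1/2}$, we then have
$s\sqrt d\sum_i\beta_i\sup|Z_i|<1$. The difference $v$ of two bounded full
orbits satisfies
\[
|v_t|\le s\sum_i\beta_i\Big|\sum_jw_{ij}v_{t-j}\Big| ,
\]
and so does any solution of the linearized recursion. Take $\ell^2$ norms over
$t\le t_0$ with weight $e^{\epsilon t}$, for small $\epsilon>0$. Plancherel's
theorem shows that any such $v$ that is bounded in the past vanishes. The
non-wandering set is then a single hyperbolic sink.

\subsubsection{Zero crossings and periodic windows}

Conjectures 1--3 and 5 of \cite{AS} concern the exponents of observed orbits,
and they remain open in that form. The choice of invariant measure matters, as
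the following observation shows.

Suppose that $\bar x=\beta_0+\sum_i\beta_i\operatorname{sign}W_i$ is positive,
an event of probability at least $1/2$. Consider the box $|x_j-\bar x|\le1/d$.
Outside an event of vanishing probability, the argument of neuron $i$ has the
sign of $W_i$ and modulus at least $d^{1/4}$ throughout the box, for all
$s\in[s_0,s_1]$. The output minus $\bar x$, and the sum of the moduli of its
partial derivatives, are then $O(de^{-d^{1/4}})$. So $F_s^d$ is a contraction
of the box. Thus a sink exists on the whole interval with probability at least
$1/2-o(1)$. The disappearance of periodic windows can only be a statement about
which attractors typical orbits reach.

\subsubsection{Palis's conjecture}

Palis \cite{Palis} conjectured that diffeomorphisms outside the closure of the
hyperbolic ones can be approximated by ones with a homoclinic tangency or a
heterodimensional cycle. Our maps need not be invertible, but an analogous
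conclusion holds at every $s\in\mathcal U_2$, by the device of Newhouse, Ruelle
and Takens \cite{NRT}.

Approximate $\omega$ by a rational rotation of order $q$, and choose a disc
whose $q$ translates are disjoint. Take a vector field supported in the disc
with a saddle loop, and copy it to the translates. In (\ref{eq:surgery}), let
$f$ be the rational rotation composed with the flow for a short time. This
exhibits $F_s$ as a $C^\infty$ limit of maps whose restriction to an invariant
$2$-torus has a homoclinic tangency.

\subsection{Final remarks}

\begin{sor}[Summary]
For the Albers--Sprott ensemble with $N\ge3$ fixed, the following hold as
$d\to\infty$ with limiting probability at least $1-(2N)^{-1/2}$.

Theorem \ref{thm:main}: at a given gain, the network has at least $d^{1/3}$
quasi-periodic tori of any prescribed dimension $k$.

Theorem \ref{thm:measure}: on a given compact interval of positive gains,
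hyperbolicity is violated, with $k$ simultaneous zero exponents, outside a set
of vanishing measure.

Corollary \ref{cor}: the structurally stable gains in that interval have
vanishing total measure.
\end{sor}

The results have three limits. They are asymptotic, and give no useful bound at
the dimensions simulated in \cite{AS}. At fixed gain and nonzero output bias,
they say nothing about the networks outside $\Omega_0$. Finally, they do not
show that the tori attract, or that they lie in the support of a physical
measure.

\end{document}
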